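\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tod}{\stackrel{d}{\to}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{A short proof of Afanasyev's limit theorem for a critical branching process with immigration in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A critical branching process with immigration in an i.i.d.\ random environment is divided by its conditional mean given the environment. Afanasyev found the limit of the finite-dimensional distributions of this ratio. We give a short proof of his theorem under the original assumptions. The Feller--Bertoin rearrangement represents all initial segments of the environment as growing windows in a single two-sided environment. There the normalized population converges in probability, which settles all dimensions at once.
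\end{abstract}

\section{Introduction and statement of main result}

Let $\Delta$ denote the set of probability distributions on $\{0,1,\ldots\}$, with the total variation distance. The \emph{environment} is a sequence $\Env=(Q_n)_{n\ge1}$ of i.i.d.\ random pairs $Q_n=(F_n,G_n)\in\Delta^2$. Given $\Env$, an initially empty population develops as follows. Generation $i\ge0$ receives a $G_{i+1}$-distributed number of immigrants. Each of its members, immigrants included, then has an $F_{i+1}$-distributed number of children. All these numbers are conditionally independent.

For $j>i$, let $Z_{i,j}$ count the members of generation $j$ descended from the immigrants of generation $i$. We call $(Z_{i,j})_{j>i}$ the $i$th \emph{family}. The branching process with immigration is
\[
Z_n=\sum_{0\le i<n}Z_{i,n}.
\]
Write $e^{X_n}$ and $\mu_n$ for the means of $F_n$ and $G_n$; both are assumed positive and finite a.s. The \emph{associated random walk} and its extremes are
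\[
S_0=0,\quad S_n=X_1+\dots+X_n,\qquad L_n=\min_{0\le i\le n}S_i,\qquad M_n=\max_{1\le i\le n}S_i\quad(M_0=-\infty).
\]
Since $\EE(Z_{i,j}\mid\Env)=\mu_{i+1}e^{S_j-S_i}$, division by the conditional mean gives the process
\[
Y_n(t)=\frac{e^{-S_{\lfloor nt\rfloor}}Z_{\lfloor nt\rfloor}}{\sum_{0\le i<\lfloor nt\rfloor}\mu_{i+1}e^{-S_i}},\qquad t\ge0,
\]
where $Y_n(t)=0$ if $nt<1$.

\medskip
\textbf{Hypothesis A.} For some constants $C_n>0$, the variables $S_n/C_n$ converge in law to a stable distribution of index $\alpha\in(0,2]$ that charges both half-lines.
\medskip

We recall the standard consequences of this hypothesis. The sequence $C_n$ varies regularly with index $1/\alpha$. By Skorokhod's theorem \cite[Chapter 16]{Kal},
\begin{equation}\label{sk}
(S_{\lfloor nt\rfloor}/C_n)_{t\ge0}\tod W\quad\text{in }D[0,\infty),
\end{equation}
where $W$ is a strictly $\alpha$-stable L\'evy process. For $t>0$ the law of $W(t)$ has no atoms, and $\rho=\PP(W(t)>0)\in(0,1)$ does not depend on $t$. As $\PP(S_n>0)\to\rho$, the walk oscillates: $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s.

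The limit of $Y_n$ is expressed through two conditioned environments $(Q_i^+)_{i\ge1}$ and $(Q_i^-)_{i\ge1}$. Their laws are defined by the following limits as $n\to\infty$, for every fixed $j$ (see \cite{BD} and \cite[Lemma 2.5]{AGKV}):
\begin{equation}\label{cond}
\begin{aligned}
(Q_1,\ldots,Q_j\mid L_n\ge0)&\tod(Q_1^+,\ldots,Q_j^+),\\
(Q_1,\ldots,Q_j\mid M_n<0)&\tod(Q_1^-,\ldots,Q_j^-).
\end{aligned}
\end{equation}
Take them independent and join them into a two-sided environment $\Env^*=(Q_i^*)_{i\in\mathbf Z}$, with $Q_i^*=Q_i^+$ and $Q_{1-i}^*=Q_i^-$ for $i\ge1$. Define $X_i^*$, $\mu_i^*$ and the families $(Z^*_{i,j})_{j>i}$, $i\in\mathbf Z$, from $\Env^*$ by the rules above. Let $S_0^*=0$ and $S_i^*-S_{i-1}^*=X_i^*$ for all $i\in\mathbf Z$.

Given the environment, $e^{-(S_j^*-S_i^*)}Z_{i,j}^*$, $j>i$, is a nonnegative martingale with mean $\mu^*_{i+1}$. Denote its a.s.\ limit by $\zeta_i^*$, and put
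\[
\Sigma_1=\sum_{i\in\mathbf Z}\mu_{i+1}^*e^{-S_i^*},\qquad
\Sigma_2=\sum_{i\in\mathbf Z}\zeta_i^*e^{-S_i^*},\qquad
\gamma=\frac{\Sigma_2}{\Sigma_1}.
\]
Lemma 2 will show that both sums are finite under the assumptions of the theorem.

Finally, let $\gamma_1,\gamma_2,\ldots$ be i.i.d.\ copies of $\gamma$, independent of $W$, and let $L(t)=\inf_{0\le u\le t}W(u)$. The process $Y$ has $Y(0)=0$ and, for $0<t_1<\dots<t_m$,
\begin{equation}\label{Y}
(Y(t_1),\ldots,Y(t_m))\eqd(\gamma_{J_1},\ldots,\gamma_{J_m}),\qquad
J_l=1+\#\{2\le k\le l: L(t_k)<L(t_{k-1})\}.
\end{equation}
Thus a fresh copy of $\gamma$ is drawn whenever the infimum of $W$ has decreased since the previous observation.

\medskip
\textbf{Theorem 1} (Afanasyev \cite{Af}). \emph{Assume Hypothesis A, and let $\EE(\ln^+\mu_1)^{\alpha+\varepsilon}<\infty$ for some $\varepsilon>0$. Then the finite-dimensional distributions of $Y_n$ converge to those of $Y$ as $n\to\infty$.}
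\medskip

The case of fractional-linear offspring laws with one immigrant per generation goes back to \cite{Af12}. Other questions on critical processes with immigration are studied, for example, in \cite{SV} (survival of a single family) and \cite{GMPV} (harmonic moments).

The only earlier proof of the full theorem known to us is that of \cite{Af}, whose arXiv version we use for comparison. It establishes separate weak limits for the walk, the families and the normalizing sums seen from the minimum. For this it uses $h$-transforms, the generalized arcsine law, and two results of \cite{AGKV}: the transfer of a.s.\ limits to conditional laws, and a convergent series theorem. These limits must then be shown to hold jointly, and independently of the rescaled walk. Two observation times are treated by cases, and further times by induction.

We replace these steps by one identity in law, formula \eqref{transfer}, and one convergence in probability, Lemma 3. None of the tools just listed is needed. Besides the facts recalled before the theorem, we use only Spitzer's identity, martingale convergence, and the zero-one laws of Hewitt--Savage and Blumenthal. Relation \eqref{cond} serves only to recognize the limit as the one defined in \cite{Af}.

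The rearrangement behind \eqref{transfer} is Feller's \cite[Section XII.8, Lemma 3]{Fe}. Bertoin \cite{Be} extended it to infinite time and identified the resulting chains as conditioned walks. Lemma 1 is their result with environments in place of increments, and we include its proof. Pitman and Tang \cite{PT} used the same coupling to obtain limit laws for the order statistics of a walk near its minimum; this is the closest precedent for our method.

Three further ideas are borrowed. Discarding the families founded far from the minimum by a first-moment bound comes from \cite{Af}. Comparing the growth of the conditioned walk with that of the coefficients, as in Lemma 2, follows \cite[Lemma 2.7]{AGKV}, where Tanaka's decomposition supplies the growth estimate. Obtaining asymptotic independence from a trivial tail $\sigma$-field is a standard device for limit theorems that are mixing in R\'enyi's sense; see \cite{AE}.

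\section{Auxiliary statements}

The assumptions of Theorem 1 are in force from now on. Put $\tau_n=\min\{i\ge0:S_i=L_n\}$. The event $\{\tau_n=k\}$ says that the partial sums of $X_k,X_{k-1},\ldots,X_1$ are negative and those of $X_{k+1},\ldots,X_n$ are nonnegative. These two conditions are independent, so
\[
\PP(\tau_n=k)=\PP(M_k<0)\,\PP(L_{n-k}\ge0).
\]
One of $k$ and $n-k$ is at least $n/2$, and the walk oscillates. Hence
\begin{equation}\label{spread}
\max_{0\le k\le n}\PP(\tau_n=k)\to0.
\end{equation}

We now rearrange $\Env$. Read $Q_1,Q_2,\ldots$ in order. Place the terms $Q_n$ with $S_n\ge0$ successively at the sites $1,2,\ldots$, and those with $S_n<0$ successively at the sites $0,-1,\ldots$. By oscillation, every site is filled a.s. From now on $Q_i^*$ denotes the term placed at site $i$, and $\mu_i^*$, $S_i^*$ refer to this sequence. Part (c) of Lemma 1 justifies the notation.

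With $\nu_n=\#\{1\le k\le n:S_k<0\}$, the first $n$ terms form the word
\[
w_n=(Q^*_{1-\nu_n},\ldots,Q^*_{n-\nu_n}).
\]
The heights of $S^*$ at its right and left ends are
\[
U_n=S^*_{n-\nu_n}=\sum_{k=1}^nX_k\mathbf 1_{\{S_k\ge0\}},\qquad
V_n=S^*_{-\nu_n}=-\sum_{k=1}^nX_k\mathbf 1_{\{S_k<0\}}.
\]
In particular, $U_n-V_n=S_n$. Put $H_n=\min(U_n,V_n)$.

\medskip
\textbf{Lemma 1.} \emph{(a) The sequence $H_n$ is nondecreasing.}

\emph{(b) For every $n\ge1$,}
\[
(w_n,\nu_n,-V_n,S_n)\eqd((Q_1,\ldots,Q_n),\tau_n,L_n,S_n).
\]

\emph{(c) The rearranged sequence has the law of the environment $\Env^*$ of Section 1.}
\medskip

\emph{Proof.} (a) If $S_n\ge0$, then $H_n=V_n=V_{n-1}\ge H_{n-1}$. If $S_n<0$, then $H_n=U_n=U_{n-1}\ge H_{n-1}$.

(b) We first show by induction that $w_n\eqd(Q_1,\ldots,Q_n)$, the case $n=1$ being trivial. The word $w_{n-1}$ is independent of $Q_n$. By the induction hypothesis, both $(w_{n-1},Q_n)$ and $(Q_n,w_{n-1})$ therefore have the law of $(Q_1,\ldots,Q_n)$. In all three words the logarithms of the offspring means add up to $S_n$. Thus, for bounded measurable $h$,
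\begin{align*}
\EE h(w_n)&=\EE[h(w_{n-1},Q_n);S_n\ge0]+\EE[h(Q_n,w_{n-1});S_n<0]\\
&=\EE[h(Q_1,\ldots,Q_n);S_n\ge0]+\EE[h(Q_1,\ldots,Q_n);S_n<0],
\end{align*}
which completes the induction.

By (a), $U_k\ge H_k\ge H_0=0$ for all $k$, so $S_i^*\ge0$ for $i\ge0$. For $i<0$ we have $S_i^*=V_k$ for some $k$ with $S_k<0$, and then $S_i^*>U_k\ge0$. The walk associated with $w_n$ is $S^*_{j-\nu_n}-V_n$, $0\le j\le n$. It therefore has minimum $-V_n$, first attained at $j=\nu_n$, and it ends at $S_n$.

(c) Fix $j$ and bounded continuous functions $h_-,h_+$ on $(\Delta^2)^j$. By (b) and the description of $\{\tau_n=k\}$ above,
\begin{multline*}
\EE[h_-(Q_0^*,\ldots,Q^*_{1-j})\,h_+(Q_1^*,\ldots,Q_j^*);\ j\le\nu_n\le n-j]\\
=\sum_{k=j}^{n-j}\PP(\tau_n=k)\,\EE[h_-(Q_1,\ldots,Q_j)\mid M_k<0]\,\EE[h_+(Q_1,\ldots,Q_j)\mid L_{n-k}\ge0].
\end{multline*}
Let $n\to\infty$. By \eqref{spread}, both $\tau_n$ and $n-\tau_n$ tend to infinity in probability. So the restriction on the left disappears, and by \eqref{cond} the right side tends to $\EE h_-(Q_1^-,\ldots,Q_j^-)\,\EE h_+(Q_1^+,\ldots,Q_j^+)$. \done

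Enlarge the probability space so that, given $\Env$, the $Z^*_{i,j}$ are the families of a branching process with immigration in the rearranged environment. Then $\Sigma_1$ and $\Sigma_2$ are defined on the same space as $S$, and they have the joint law specified in Section 1.

\medskip
\textbf{Lemma 2.} \emph{Almost surely, $0<\Sigma_1<\infty$ and $\Sigma_2<\infty$.}
\medskip

\emph{Proof.} The terms of $\Sigma_1$ are positive. If $Q_n$ is placed at site $i+1$, then $\mu^*_{i+1}=\mu_n$, and $S_i^*$ equals either $U_{n-1}$ or $V_n$. By Lemma 1(a),
\begin{equation}\label{series}
\Sigma_1\le\sum_{n\ge1}\mu_ne^{-H_{n-1}}.
\end{equation}
The moment assumption and the Borel--Cantelli lemma give $\ln\mu_n\le n^{1/(\alpha+\varepsilon)}$ for all large $n$, a.s. Fix $\beta$ with $1/(\alpha+\varepsilon)<\beta<1/\alpha$. We claim that
\begin{equation}\label{small}
\PP(H_n\le n^\beta)=O(n^{-c})\quad\text{for some }c>0.
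\end{equation}
Granting this, apply the Borel--Cantelli lemma along the powers of $2$. As $H_n$ is monotone, we get $H_n\ge(n/2)^\beta$ for all large $n$, a.s., and the series in \eqref{series} converges. Fatou's lemma gives $\EE(\zeta_i^*\mid\Env)\le\mu^*_{i+1}$. Hence $\EE(\Sigma_2\mid\Env)\le\Sigma_1$, and $\Sigma_2$ is finite as well.

To prove \eqref{small} we use Spitzer's identity \cite{Sp}: for any random walk, $0<z<1$ and $\lambda>0$,
\[
(1-z)\sum_{k\ge0}z^k\,\EE e^{\lambda L_k}
=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k}\,\EE\big(1-e^{\lambda\min(S_k,0)}\big)\Big).
\]
Take $z=e^{-1/n}$ and $\lambda=n^{-\beta}$. Keep only the terms $k<n$ on the left, where $L_k\ge L_n$, and only the terms $k\le n$ on the right. With $c_0=e^{-1}(1-e^{-1})$, this yields
\[
c_0\,\PP(-L_n\le n^\beta)\le\exp\Big(-c_0\sum_{k=1}^n\frac1k\,\PP(S_k\le-n^\beta)\Big).
\]
Choose $\theta\in(\alpha\beta,1)$. For $k\ge n^\theta$ we have $n^\beta\le k^{\beta/\theta}$. Since $k^{\beta/\theta}=o(C_k)$, we also have $\PP(S_k\le-k^{\beta/\theta})\to1-\rho>0$. For large $n$, the terms with $n^\theta\le k\le n$ therefore contribute at least a positive multiple of $\ln n$ to the sum. Thus $\PP(-L_n\le n^\beta)=O(n^{-c})$ for some $c>0$.

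The same argument applied to $-S$ gives such a bound for $\max_{0\le k\le n}S_k$, which by time reversal has the law of $S_n-L_n$. Finally, $V_n\eqd-L_n$ and $U_n\eqd S_n-L_n$ by Lemma 1(b), and \eqref{small} follows. \done

For $0\le r<s$ put
\[
R_{r,s}=\frac{e^{-S_s}\sum_{r\le i<s}Z_{i,s}}{\sum_{r\le i<s}\mu_{i+1}e^{-S_i}}.
\]
This is the normalized size at time $s$ of the population started afresh at time $r$. In particular, $Y_n(t)=R_{0,\lfloor nt\rfloor}$ for $nt\ge1$. For arbitrary integers $r<s$, define $R^*_{r,s}$ by the same formula with starred quantities.

These ratios do not change when a constant is added to the walk. Hence, given $\Env$, the law of the array $(R^*_{r-\nu_n,s-\nu_n})_{0\le r<s\le n}$ depends on $w_n$ exactly as the law of $(R_{r,s})_{0\le r<s\le n}$ depends on $(Q_1,\ldots,Q_n)$. Lemma 1(b) now gives the basic identity
\begin{equation}\label{transfer}
\big(\tau_n,\ L_n,\ S_n,\ (R_{r,s})_{0\le r<s\le n}\big)\eqd
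\big(\nu_n,\ -V_n,\ S_n,\ (R^*_{r-\nu_n,\,s-\nu_n})_{0\le r<s\le n}\big).
\end{equation}

\medskip
\textbf{Lemma 3.} \emph{Let $r_n<s_n$ be integer-valued measurable functions of $\Env$ such that $r_n\to-\infty$ and $s_n\to+\infty$ in probability. Then $R^*_{r_n,s_n}\to\gamma$ in probability.}
\medskip

\emph{Proof.} The denominator of $R^*_{r_n,s_n}$ tends in probability to $\Sigma_1\in(0,\infty)$. Write the numerator as $A_{n,K}+B_{n,K}$, where $A_{n,K}$ collects the terms with $|i|\le K$. For each $i$ we have $e^{-S_s^*}Z^*_{i,s}\to\zeta_i^*e^{-S_i^*}$ a.s.\ as $s\to\infty$. So, for fixed $K$,
\[
A_{n,K}\to\sum_{|i|\le K}\zeta_i^*e^{-S_i^*}\quad\text{in probability},
\]
and the last sum tends to $\Sigma_2<\infty$ as $K\to\infty$.

Since $r_n$ and $s_n$ are determined by $\Env$, the $i$th term of the numerator, when present, has conditional mean $\mu^*_{i+1}e^{-S_i^*}$. By Lemma 2 and bounded convergence,
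\[
\sup_n\EE\min(1,B_{n,K})\le\EE\min\Big(1,\sum_{|i|>K}\mu^*_{i+1}e^{-S_i^*}\Big)\to0\quad\text{as }K\to\infty.
\]
Thus the numerator tends to $\Sigma_2$ in probability. \done

\section{Proof of the main result}

\emph{First part: one block of generations.} We show that
\begin{equation}\label{one}
(R_{0,n},\ L_n/C_n,\ S_n/C_n)\tod(\gamma_1,\ L(1),\ W(1)).
\end{equation}
By \eqref{transfer}, the left side has the law of $(R^*_{-\nu_n,n-\nu_n},-V_n/C_n,S_n/C_n)$. Both $\nu_n$ and $n-\nu_n$ tend to infinity a.s., so Lemma 3 allows us to replace the first coordinate by $\gamma$. The other two coordinates converge in law to $(L(1),W(1))$ by \eqref{sk} and Lemma 1(b). It remains to prove that they are asymptotically independent of $\gamma$.

Let $\mathcal T_k=\sigma(S_k,S_{k+1},\ldots)$. Events in $\bigcap_k\mathcal T_k$ are invariant under finite permutations of the increments, so this $\sigma$-field is trivial by the Hewitt--Savage law. Take Lipschitz functions $\varphi:\mathbf R\to[-1,1]$ and $\psi:\mathbf R^2\to[-1,1]$, and fix $k$. Since $V_k/C_n\to0$, replacing $V_n$ by $V_n-V_k$ changes $\psi(-V_n/C_n,S_n/C_n)$ by a quantity that tends to zero in mean. For $n\ge k$, both $V_n-V_k$ and $S_n$ are $\mathcal T_k$-measurable. Consequently,
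\[
\limsup_{n\to\infty}\big|\operatorname{Cov}\big(\varphi(\gamma),\psi(-V_n/C_n,S_n/C_n)\big)\big|
\le\EE\big|\EE(\varphi(\gamma)\mid\mathcal T_k)-\EE\varphi(\gamma)\big|.
\]
The right side tends to zero as $k\to\infty$, by reverse martingale convergence. This gives \eqref{one}.

\medskip
\emph{Second part: reduction to the block containing the minimum.} Fix $0=t_0<t_1<\dots<t_m$. Put $n_k=\lfloor nt_k\rfloor$, with $n$ so large that these integers are distinct. For $1\le k\le m$ let
\[
\gamma_{n,k}=R_{n_{k-1},n_k},\qquad
\Lambda_{n,k}=C_n^{-1}\min_{n_{k-1}\le i\le n_k}S_i.
\]
For $1\le l\le m$, let $\kappa_n(l)$ be the first index at which the minimum of $\Lambda_{n,1},\ldots,\Lambda_{n,l}$ is attained. Equivalently, $\kappa_n(l)$ is the least $k\ge1$ with $\tau_{n_l}\le n_k$. We claim that
\begin{equation}\label{reduce}
Y_n(t_l)-\gamma_{n,\kappa_n(l)}\to0\quad\text{in probability}.
\end{equation}

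Apply \eqref{transfer} at time $n_l$, and write $\nu=\nu_{n_l}$. The difference in \eqref{reduce} has the law of
\[
R^*_{-\nu,\,n_l-\nu}-R^*_{n_{k-1}-\nu,\,n_k-\nu},
\]
where $k$ is now the least positive index with $\nu\le n_k$. This index is a function of $\Env$, and $n_{k-1}\le\nu\le n_k$. Since $\nu\eqd\tau_{n_l}$, relation \eqref{spread} shows that the distance from $\nu$ to $\{n_0,\ldots,n_l\}$ tends to infinity in probability. Lemma 3 therefore applies to both terms. They converge in probability to the same variable $\gamma$, and \eqref{reduce} follows.

\medskip
\emph{Third part: passage to the limit.} Consider the triples
\[
\Big(\gamma_{n,k},\ \ \Lambda_{n,k}-\frac{S_{n_{k-1}}}{C_n},\ \ \frac{S_{n_k}-S_{n_{k-1}}}{C_n}\Big),\qquad 1\le k\le m.
\]
They involve disjoint sets of families, so they are conditionally independent given $\Env$. The conditional law of the $k$th triple depends only on the $Q_i$ with $n_{k-1}<i\le n_k$. Hence the triples are independent. The $k$th has the law of $(R_{0,N},L_N/C_n,S_N/C_n)$ with $N=n_k-n_{k-1}$, and $C_N/C_n\to(t_k-t_{k-1})^{1/\alpha}$. From \eqref{one}, the scaling property of $W$ and its stationary independent increments, we obtain
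\begin{equation}\label{joint}
(\gamma_{n,k},\Lambda_{n,k})_{1\le k\le m}\tod(\gamma_k,\Lambda_k)_{1\le k\le m},\qquad
\Lambda_k=\inf_{t_{k-1}\le u\le t_k}W(u).
\end{equation}

The variables $\Lambda_1,\ldots,\Lambda_m$ are a.s.\ distinct. Indeed, for $j<k$ the variable $\Lambda_k-W(t_{k-1})$ is independent of $\Lambda_j-W(t_{k-1})$ and has the law of $L(t_k-t_{k-1})$. So it suffices to check that $L(t)$ has no atoms for $t>0$. Since $\PP(W(\delta)<0)=1-\rho>0$ for every $\delta>0$, Blumenthal's law gives $L(t)<0$ a.s. By right-continuity at $0$, it follows that a.s.\ $L(t)=\inf_{[\delta,t]}W$ for some rational $\delta\in(0,t)$. Each of these countably many infima is the sum of $W(\delta)$ and an independent variable, and so has no atoms.

Let $\kappa(l)$ be the index of the smallest of $\Lambda_1,\ldots,\Lambda_l$. As there are no ties, \eqref{reduce}, \eqref{joint} and the continuous mapping theorem give
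\[
(Y_n(t_1),\ldots,Y_n(t_m))\tod(\gamma_{\kappa(1)},\ldots,\gamma_{\kappa(m)}).
\]
Here $\kappa(1)=1$ and $L(t_l)=\min(\Lambda_1,\ldots,\Lambda_l)$. Thus, for $l\ge2$, we have $\kappa(l)=\kappa(l-1)$ if $L(t_l)=L(t_{l-1})$, and otherwise $\kappa(l)=l$, an index not used before. Given $W$, the $\gamma_k$ are i.i.d., so renumbering the indices used as $1,2,\ldots$ does not change the law of the limit vector. That law is therefore \eqref{Y}. Since also $Y_n(0)=Y(0)=0$, Theorem 1 follows. \done

\end{document}
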